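\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hq}{\mathbb{H}}
\newcommand{\ol}{\mathcal{O}}
\newcommand{\Ah}{\widehat{A}}
\newcommand{\Zb}{\overline{Z}}
\newcommand{\Xb}{\overline{X}}
\newcommand{\Yb}{\overline{Y}}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Hom}{Hom}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exm}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{Weak Fano twistor spaces of quaternionic manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Abstract}
\begin{quote}
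{\footnotesize We study the compact quaternionic manifolds whose twistor spaces are bimeromorphic to K\"ahler manifolds. No metric or contact structure is assumed. We obtain the following:\\
$\bullet$ In any dimension, the cohomology of such a twistor space consists of classes of type $(p,p)$; hence, the odd Betti numbers of the manifold vanish.\\
$\bullet$ In dimension eight, if also the anticanonical bundle is nonnegative on all curves, then the manifold is $\Hq P^2$, ${\rm Gr}_2(4,\C)$ or $G_2/{\rm SO}(4)$.\\
Thus, the non-K\"ahler weak Fano twistor spaces found by Poon in dimension four have no counterpart in dimension eight.}
\end{quote}

\section*{Introduction}

The \emph{twistor space} of a quaternionic manifold $M$ of dimension $4n$ is the bundle $Z$ of admissible linear complex structures on $M$. It is a complex manifold of dimension $2n+1$ \cite{Sal86}. If $M$ is compact, it is natural to ask when $Z$ is algebraic.

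For $n=1$ there are many such manifolds. Hitchin \cite{Hit} proved that $Z$ is K\"ahler only for $S^4$ and $\C P^2$. However, his theorem fails as soon as the positivity of the anticanonical bundle is relaxed: Poon \cite{Poon86,Poon92} found twistor spaces over $2\C P^2$ and $3\C P^2$ which are \emph{weak Fano} (Definition \ref{defn:wF}) but not K\"ahler. Moreover, Moishezon twistor spaces exist over every connected sum of projective planes \cite{LeB}. Their topology is restricted by a theorem of Campana \cite{Cam}.

For $n\geq2$, most of the known results require a metric. The compact quaternionic-K\"ahler manifolds of positive scalar curvature are symmetric. This is due to Poon and Salamon \cite{PS} for $n=2$; the general case, conjectured in \cite{LS}, was recently proved in \cite{OAI} and \cite{HLW}. These proofs rely on the contact structure which the metric induces on $Z$. Without a metric, Pantilie \cite{Pan} characterised $\Hq P^n$ and ${\rm Gr}_2(n+2,\C)$ among the quaternionic manifolds with Fano twistor spaces. Also, Gorginyan \cite{Gor} proved Verbitsky's conjecture \cite{Ver} that the twistor space of a compact hypercomplex manifold is not Moishezon. These results leave open whether Poon's examples have higher dimensional analogues.

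Here we answer this question in dimension eight. We show that a compact quaternionic manifold of this dimension whose twistor space is weak Fano is one of the three Wolf spaces (Theorem \ref{thm:main}). This contains the theorem of Poon and Salamon. In all dimensions, we determine the Hodge numbers of any twistor space which satisfies the $\partial\overline\partial$-lemma (Theorem \ref{thm:HT}), and we deduce a stronger form of Gorginyan's theorem (Corollary \ref{cor:hc}). We do not classify all the Moishezon twistor spaces in dimension eight, nor the weak Fano ones in higher dimensions (see Remark \ref{rem:open}).

Section \ref{section:1} collects the facts that we need on twistor lines and characteristic classes. Section \ref{section:2} deals with Moishezon twistor spaces. In Section \ref{section:3} we cut a five-dimensional weak Fano twistor space by two real divisors. The resulting threefold has Euler number zero, and the curves on which its canonical bundle is trivial come in pairs of opposite homology classes. We show, by smoothing its anticanonical model, that there are no such curves. In Section \ref{section:4} we recover the twistor space from this threefold, and the quaternionic manifold from its twistor space. The Appendix contains the part of the classification of Fano threefolds which is used.

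\section{Twistor spaces of quaternionic manifolds} \label{section:1}

Throughout, $M$ is a compact connected quaternionic manifold of dimension $4n$ (for $n=1$, an anti-self-dual conformal manifold), and $\pi:Z\to M$ is its twistor space. We start by recalling some standard facts (see \cite{Sal86,PPS}).

The fibres of $\pi$ are the \emph{twistor lines}. They are rational curves with normal bundle $2n\ol(1)$. The antipodal map of the fibres is an antiholomorphic involution $\sigma$ of $Z$, without fixed points. The small deformations of a twistor line are unobstructed and have the same normal bundle, and those preserved by $\sigma$ are again twistor lines. Furthermore, the small deformations passing through a given point $z$ of the twistor line cover a set with nonempty interior, and their tangent directions at $z$ form an open subset of $P(T_zZ)$.

\begin{prop} \label{prop:lines}
{\rm (i)} Any nonzero effective divisor on $Z$ has positive degree on the twistor lines.

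{\rm (ii)} If $L$ is a holomorphic line bundle of degree $2$ on the twistor lines then $H^0(Z,TZ\otimes L^{-1})=0$.
\end{prop}
\begin{proof}
Through a point of the divisor there passes a deformation of a twistor line which is not contained in the divisor. This gives (i).

On a small deformation of a twistor line, the normal component of a section of $TZ\otimes L^{-1}$ is a section of $2n\ol(-1)$. Hence, the value of the section at $z$ is tangent to all such curves through $z$, and therefore it is zero.
\end{proof}

As a smooth complex vector bundle, $TZ=\mathcal V\oplus\mathcal H$, where $\mathcal V=\ker{\rm d}\pi$ and $\mathcal H_J=(T_{\pi(J)}M,J)$. Denote $h=c_1(\mathcal V)$ and $x=h/2$. By the Leray--Hirsch theorem,
\begin{equation} \label{e:LH}
H^k(Z,\Q)=H^k(M,\Q)\oplus h\,H^{k-2}(M,\Q)\;,
\end{equation}
where we omit $\pi^*$. The two summands are the eigenspaces of $\sigma^*$ corresponding to $1$ and $-1$, respectively. In particular, $u=x^2$ belongs to $H^4(M,\Q)$.

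The structural group of $M$ reduces to ${\rm Sp}(1)\cdot{\rm Sp}(n)$. Consequently, the Chern roots of $\mathcal H$ are $x\pm y_1,\ldots,x\pm y_n$, where the symmetric polynomials in $y_1^2,\ldots,y_n^2$ are rational classes on $M$. Thus, $c_1(Z)=(n+1)h$, rationally. We orient $M$ by its admissible complex structures, and we identify the classes of top degree with their integrals.

The following formula is due to Salamon. We include the proof to show that no metric is involved.

\begin{prop}[cf.\ \cite{Sal82}] \label{prop:RR}
For any $w\in H^*(M,\Q)$ and $j\in\Z$ we have
$$\int_Ze^{jx}\,w\,{\rm td}(Z)=\int_M\frac{\sinh\bigl((n+1+j)x\bigr)}{\sinh x}\;w\,\Ah(M)\;.$$
\end{prop}
\begin{proof}
We have ${\rm td}(Z)=e^{(n+1)x}\,\frac{x}{\sinh x}\,\Ah(M)$. Also, integration along the fibres takes a power series $f(x)$ to $\bigl(f(x)-f(-x)\bigr)/2x$.
\end{proof}

If $n=2$, we denote by $\Ah$ and $\tau$ the $\Ah$-genus and the signature of $M$, and by $p_1,p_2$ its Pontryagin classes. We put
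$$s=y_1^2+y_2^2\;,\qquad d=h^5=32u^2\;.$$
Euler numbers are denoted by $e(\cdot)$.

\begin{prop} \label{prop:numbers}
If $n=2$ then the following assertions hold.

{\rm (i)} $p_1=4u+2s$, $\;p_1^2=4\tau+896\Ah$, and $e(M)=3\tau-48\Ah$.

{\rm (ii)} $\chi(\ol_Z)=3\Ah-\frac16p_1u+\frac43u^2$ and $\chi(\Omega^1_Z)=25\Ah-\tau$. Any holomorphic line bundle with first Chern class $-h$ has Euler characteristic $\Ah$.

{\rm (iii)} The components of $c(Z)/(1+h)^2$ in $H^2$, $H^4$ and $H^6$ are $h$, $2u-s$ and $0$, respectively.
\end{prop}
\begin{proof}
Let $t=y_1^2y_2^2$. From the Chern roots of $\mathcal H$ we obtain
$$p_1=4u+2s\;,\qquad p_2=6u^2+2us+s^2+2t\;,\qquad e(M)=u^2-us+t\;.$$
Hence, $8e(M)=4p_2-p_1^2$. Together with $45\tau=7p_2-p_1^2$ and $5760\Ah=7p_1^2-4p_2$, this gives (i).

The first and last assertions of (ii) are Proposition \ref{prop:RR} for $w=1$ and $j=0,-2$. Next, $\ch\Omega^1_Z=e^{-2x}+e^{-x}w$, where $w=\sum_i2\cosh y_i$, and $2w\cosh x=\ch(T^{\C}M)$. Therefore
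$$\chi(\Omega^1_Z)=\Ah+\int_M\ch(T^{\C}M)\,\Ah(M)=9\Ah+\tfrac1{24}(p_1^2-4p_2)=25\Ah-\tau\;.$$

Finally, (iii) is obtained by expanding $\bigl((1+x)^4-s(1+x)^2+t\bigr)/(1+2x)$.
\end{proof}

\section{Moishezon twistor spaces} \label{section:2}

A compact complex manifold is \emph{of class $\mathcal C$} if it is bimeromorphic to a K\"ahler manifold, and \emph{Moishezon} if it is bimeromorphic to a projective one. Such manifolds satisfy the $\partial\overline\partial$-lemma. The latter implies the Hodge decomposition $H^k=\bigoplus_{p+q=k}H^{p,q}$, where $H^{p,q}$ is the space of classes of closed $(p,q)$-forms and is isomorphic to the corresponding Dolbeault group \cite{DGMS}.

For $n=1$, the interplay of $\sigma$ with Hodge theory goes back to \cite{Hit} (see, also, \cite{Cam}). In general, it gives the following.

\begin{thm} \label{thm:HT}
If $Z$ satisfies the $\partial\overline\partial$-lemma then $H^{p,q}(Z)=0$ for $p\neq q$. Consequently, the odd Betti numbers of $M$ are zero and $h^{p,p}(Z)=b_{2p}(M)+b_{2p-2}(M)$.
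\end{thm}
\begin{proof}
We use induction on $k=p+q$. Let $a\in H^{p,q}(Z)$, with $p\neq q$. As $\sigma$ is antiholomorphic, the complex linear map $\sigma^*$ takes $a$ to $H^{q,p}(Z)$. By \eqref{e:LH}, we have $a-\sigma^*a\in h\,H^{k-2}(Z,\C)$.

Now, $h$ is of type $(1,1)$, because it is proportional to $c_1(Z)$. Hence, by the inductive hypothesis, the elements of $h\,H^{k-2}(Z,\C)$ have no component of type $(p,q)$. (For $k<2$ this space is zero.) Thus, $a=0$. The remaining assertions follow from \eqref{e:LH}.
\end{proof}

For manifolds of class $\mathcal C$, the next result is proved in \cite{Gor} by a different method.

\begin{cor} \label{cor:hc}
The twistor space of a compact hypercomplex manifold never satisfies the $\partial\overline\partial$-lemma.
\end{cor}
\begin{proof}
Otherwise, $\chi(\ol_Z)=1$ by Theorem \ref{thm:HT}. But a hypercomplex manifold is spin and has $u=0$. Hence, by Proposition \ref{prop:RR}, $\chi(\ol_Z)$ is $n+1$ times the $\Ah$-genus of $M$, which is an integer.
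\end{proof}

The arguments for the following proposition are well known in dimension four (cf.\ \cite{Cam}).

\begin{prop} \label{prop:L}
Suppose that $Z$ is of class $\mathcal C$. Then $Z$ is Moishezon and simply-connected, and there is a unique holomorphic line bundle $L$ with $c_1(L)=h$. This bundle is big, $L^{n+1}=K_Z^{-1}$, and $\sigma$ lifts to an antiholomorphic involution of $L$.
\end{prop}
\begin{proof}
Let $Z'\to Z$ be a K\"ahler modification. As $h^{2,0}(Z')=h^{2,0}(Z)=0$, the manifold $Z'$ is projective. A general deformation of a twistor line avoids any given subset of codimension two, so it lifts to a curve in $Z'$ with ample normal bundle. Hence, $Z'$ is rationally connected, and $\pi_1(Z)=\pi_1(Z')$ is trivial \cite{Cam,KMM}. By Theorem \ref{thm:HT}, ${\rm Pic}(Z)=H^2(Z,\Z)$, and this group is torsion free. This gives $L$, with $L^{n+1}=K_Z^{-1}$.

If $A$ is a big line bundle on $Z$ then so is $A\otimes\sigma^*\overline A$. The first Chern class of the latter is anti-invariant under $\sigma^*$ and positive on the twistor lines. It is therefore a positive multiple of $h$, and $L$ is big.

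Finally, $\sigma^*\overline L\cong L$, so $\sigma$ has an antilinear lift to $L$, whose square is a constant. This constant is positive, since this is so for the lifts of the antipodal map to $\ol(2)$. We rescale to make it $1$.
\end{proof}

In particular, the \emph{real} sections of $L$ (those fixed by the involution) are Zariski dense in $H^0(Z,L)$, and their divisors are preserved by $\sigma$.

\begin{prop} \label{prop:ineq}
Suppose that $n=2$ and $Z$ is Moishezon. Then
$$\tau=b_2(Z)+25\Ah\;,\qquad b_4^-(M)=\Ah\;.$$
If, further, $\Ah=0$ then $(2u-s)h^3=24$ and
\begin{equation} \label{e:CS}
(d-24)^2\leq2d\,b_2(Z)\;.
\end{equation}
\end{prop}
\begin{proof}
By Theorem \ref{thm:HT}, we have $\chi(\ol_Z)=1$, $\chi(\Omega^1_Z)=-b_2(Z)$ and $e(M)=2b_2(Z)+b_4(M)$. Proposition \ref{prop:numbers} gives the formula for $\tau$, and then
$$b_4(M)=3\tau-48\Ah-2b_2(Z)=\tau+2\Ah\;.$$

Let $\Ah=0$. Then the intersection form of $M$ is positive definite and $p_1^2=4b_2(Z)$. From $\chi(\ol_Z)=1$ we get $p_1u=8u^2-6=(d-24)/4$. Thus, \eqref{e:CS} is the Cauchy--Schwarz inequality $(p_1u)^2\leq p_1^2\cdot u^2$. Also, $us=2u^2-3$, whence $(2u-s)h^3=8(2u^2-us)=24$.
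\end{proof}

\section{Weak Fano twistor spaces} \label{section:3}

\begin{defn} \label{defn:wF}
A compact complex manifold is \emph{weak Fano} if its anticanonical bundle is big and has nonnegative degree on every compact curve.
\end{defn}

A weak Fano manifold is Moishezon, but we do not require it to be projective.

\begin{exm} \label{exm:wF}
1) The twistor spaces of $\Hq P^2$, ${\rm Gr}_2(4,\C)$ and $G_2/{\rm SO}(4)$ are Fano. They are, respectively, $\C P^5$, a smooth divisor of bidegree $(1,1)$ in $\C P^3\times\C P^3$, and the closed orbit $\Sigma_{G_2}\subseteq\C P^{13}$ of the projectivised adjoint representation of $G_2^{\C}$ (see \cite{Sal82}).

2) Poon's twistor spaces over $2\C P^2$ are small resolutions of nodal intersections of two quadrics in $\C P^5$ \cite{Poon86}. The general ones over $3\C P^2$ are small resolutions of nodal quartic double solids \cite{Poon92}. All of these are weak Fano and not K\"ahler.
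\end{exm}

For the rest of this section, we assume that $n=2$ and that $Z$ is weak Fano. The Kawamata--Viehweg vanishing theorem and the base point free theorem (see \cite{KM}) hold on $Z$. Indeed, one pulls back to a projective modification, on which the relative canonical divisor is effective and exceptional; for the second theorem in this setting, see \cite[Theorem 2.1]{Fuj}.

From the first theorem we get $\Ah=\chi(L^{-1})=0$. Hence, all of Proposition \ref{prop:ineq} applies.

By the second theorem, $L^j$ is globally generated for all large $j$. We obtain a bimeromorphic morphism with connected fibres
$$\phi:Z\to\Zb$$
onto a normal projective variety. The bundle $L$ is the pull-back of an ample line bundle on $\Zb$, which we also denote by $L$. Let $E$ be the union of the fibres of $\phi$ of positive dimension; outside $E$, the map $\phi$ is an isomorphism onto its image.

\begin{prop} \label{prop:small}
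We have $\dim E\leq3$. The variety $\Zb$ has Gorenstein terminal singularities, $K_{\Zb}=L^{-3}$, and $\phi$ is an isomorphism over the smooth locus of $\Zb$.
\end{prop}
\begin{proof}
Let $D$ be a prime divisor on $Z$, of class $ah+\alpha$, with $\alpha\in H^2(M,\Q)$. By Proposition \ref{prop:lines}(i), $a>0$. As $\alpha h^4\in H^{10}(M,\Q)=0$, we have $D\cdot h^4=ad>0$. Thus, $D$ is not contracted by $\phi$.

Therefore $\phi$ is a small resolution, which implies the second assertion. Over the smooth locus of $\Zb$, the Jacobian of $\phi$ can vanish only along $E$, and so it has no zeros.
\end{proof}

We shall need the following form of the Lefschetz theorem.

\begin{lem} \label{lem:Lef}
Let $W\subseteq Z$ be a compact connected complex submanifold of dimension $w\geq3$, with $\dim(W\cap E)\leq w-2$. Let $W'$ be a smooth divisor cut on $W$ by a section of $L^j$ over $Z$, $(j\geq1)$. Then $H^i(W,W';\Z)=0$ for $i<\min(w,4)$.
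\end{lem}
\begin{proof}
Let $U=W\setminus W'$. Then $\phi(U)$ is an affine variety of dimension $w$, and $\phi(U\cap E)$ is a closed subvariety of smaller dimension. An affine variety has the homotopy type of a CW complex whose dimension is at most the complex dimension of the variety \cite{Hamm}. Hence,
$$H_i(U,U\cap E)=H_i\bigl(\phi(U),\phi(U\cap E)\bigr)=0\;,\qquad(i>w)\;.$$
Also, $H_i(U\cap E)=0$ for $i>2w-4$. Thus, $H_i(U)=0$ for $i>\max(w,2w-4)$, and we conclude by the duality $H^i(W,W')=H_{2w-i}(U)$.
\end{proof}

Next, we take hyperplane sections, as is usual for Fano varieties of coindex three (cf.\ \cite{Muk}). We use the following two results.

(a) Let $V$ be a projective variety with log terminal singularities, of dimension $v\geq3$, such that $-K_V=(v-2)A$ for an ample Cartier divisor $A$. Then $|A|$ is nonempty, and its general member is a normal variety with log terminal singularities (\cite{Amb}; see, also, \cite{Mel}).

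(b) Let $A$ be a nef and big divisor on a smooth K3 surface, with $A^2=2g-2$. Then $|2A|$ is free. Also, $|A|$ is free, unless $A\sim gC+\Gamma$, where $C$ is an elliptic curve, $\Gamma$ is a smooth rational curve and $C\cdot\Gamma=1$. In that case, the base locus of $|A|$ is $\Gamma$ \cite{SD}.

\begin{prop} \label{prop:Y}
There exist real sections $t_1,t_2$ of $L$ whose common zero scheme $Y\subseteq Z$ is a smooth connected threefold with the following properties.

{\rm (i)} The restriction $H^2(Z,\Z)\to H^2(Y,\Z)$ is an isomorphism.

{\rm (ii)} $\Yb=\phi(Y)$ is a Fano threefold with Gorenstein terminal singularities and anticanonical bundle $L$. The map $\phi:Y\to\Yb$ is bimeromorphic and contracts only finitely many curves.

{\rm (iii)} $e(Y)=0$, and $d\,c_2(Y)\cdot D=24\,c_1(Y)^2\cdot D$ for any $D\in H^2(Y,\Q)$.
\end{prop}
\begin{proof}
By (a), successive general real sections $t_1,t_2,t_3$ of $L$ give a chain $\Zb\supseteq\Xb\supseteq\Yb\supseteq S$ of normal varieties with Gorenstein canonical singularities. Here we use that $H^1(L^j)=0$, $(j\geq0)$, on $\Zb$, $\Xb$ and $\Yb$, so that the sections of the powers of $L$ extend from each member of the chain to $\Zb$. The surface $S$ is a K3 surface with at most rational double points, and $d=2g-2$ for some $g\geq2$.

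The base locus $B$ of $L$ on $\Zb$ is the same as on $S$. We apply (b) to the minimal resolution of $S$, with $A$ the pull-back of $L$. It follows that $L^2$ is globally generated on $\Zb$, and that $B$ is either empty or the image of $\Gamma$. Note that $A\cdot\Gamma=g-2$.

We first show that $d\neq2$. If $d=2$ then $B$ has at most one point. Cut $Z$ by a general section of $L^2$, whose divisor is disjoint from $\phi^{-1}(B)$, and then by two general sections of $L$. At each step we obtain a smooth manifold, and the dimension of its intersection with $E$ drops. Let $S'$ be the resulting surface. By Lemma \ref{lem:Lef}, it is connected, $b_1(S')=0$ and $b_2(S')\geq b_2(Z)$. By Propositions \ref{prop:numbers}(iii) and \ref{prop:ineq},
$$e(S')=(2u-s+2h^2)\cdot2h^3=48+4d=56\;.$$
Hence, $b_2(Z)\leq54$, whereas \eqref{e:CS} gives $b_2(Z)\geq121$.

Thus, $g\geq3$. Suppose that $B\neq\emptyset$. Then $\Gamma$ is not contracted in $S$. Any contracted curve $\Gamma'$ satisfies $(gC+\Gamma)\cdot\Gamma'=0$, and so it is disjoint from $\Gamma$. Therefore $S$ is smooth along $B$. As each member of the chain is a Cartier divisor in the preceding one, $\Yb$, $\Xb$ and $\Zb$ are smooth along $B$ as well. In particular, $\phi$ is an isomorphism near $\phi^{-1}(B)$.

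Whether $B$ is empty or not, Bertini's theorem now shows that $X=\phi^{-1}(\Xb)$ and $Y=\phi^{-1}(\Yb)$ are smooth. As $L$ has no base points on $E$, we have $\dim(X\cap E)\leq2$ and $\dim(Y\cap E)\leq1$. This gives (ii), and Lemma \ref{lem:Lef} gives (i).

By Proposition \ref{prop:numbers}(iii), the Chern classes of $Y$ are the restrictions of $h$, $2u-s$ and $0$. In particular, $e(Y)=0$. Write $D=ah+\alpha$, with $\alpha\in H^2(M,\Q)$. Since $H^{10}(M,\Q)=0$, we have $c_2(Y)\cdot D=24a$ and $c_1(Y)^2\cdot D=da$. This proves (iii).
\end{proof}

The following result is the main step.

\begin{prop} \label{prop:key}
The map $\phi:Y\to\Yb$ is an isomorphism. Moreover, in its anticanonical embedding, $Y$ is a transversal linear section, of codimension $h^{1,2}(Y)$, of one of the following varieties $\Sigma$:

{\rm (i)} the second Veronese embedding of $\C P^5$;

{\rm (ii)} the Segre embedding of $\C P^3\times\C P^3$;

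{\rm (iii)} $\Sigma_{G_2}\subseteq\C P^{13}$.
\end{prop}
\begin{proof}
Let $m$ be the number of irreducible curves of $Y$ contracted by $\phi$, and let $r$ be the dimension of the subspace which they span in $H_2(Y,\Q)$. The singularities of $\Yb$ are isolated rational hypersurface singularities, and the fibres over them are trees of rational curves (see \cite{KM}). Hence,
\begin{equation} \label{e:Ybar}
e(\Yb)=e(Y)-m=-m\;,\qquad b_2(\Yb)=b_2(Z)-r\;.
\end{equation}

Let $C$ be one of these curves. As $Y$ is preserved by $\sigma$, the curve $\sigma(C)$ also lies in $Y$. For any $a\in H^2(Z,\Q)$ we have $a\cdot\sigma(C)=-\sigma^*a\cdot C$. Since $h\cdot C=0$, it follows from \eqref{e:LH} and Proposition \ref{prop:Y}(i) that $[\sigma(C)]=-[C]$ in $H_2(Y,\Q)$; in particular, $\sigma(C)$ is contracted. If we take $r$ contracted curves with independent classes, then these and their conjugates are all distinct. Thus,
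\begin{equation} \label{e:pairs}
m\geq2r\;.
\end{equation}

By a theorem of Namikawa \cite{Nam}, any Fano threefold with Gorenstein terminal singularities has a flat deformation to a smooth Fano threefold. Let $F$ be such a smoothing of $\Yb$, and denote $\rho=b_2(F)$, $q=h^{1,2}(F)$. The Milnor fibre of each singular point is homotopy equivalent to a bouquet of $3$-spheres. Consequently, $H^2(F,\Z)=H^2(\Yb,\Z)$, with $c_1(F)$ corresponding to $c_1(L)$. Also, $c_1(F)^3=d$ and $e(F)=e(\Yb)-\mu$, where $\mu$ is the sum of the Milnor numbers.

We have $\mu\geq m$. Indeed, consider a singular point over which there are $m'$ curves. These have complex codimension two in $Y$, so the link of the point has $b_2=m'$. By Poincar\'e duality, it has $b_3=m'$ as well. The third homology group of the link injects into that of the Milnor fibre, because the second cohomology group of the latter is zero.

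It follows that $2+2\rho-2q=e(F)\leq-2m$; that is,
\begin{equation} \label{e:q}
q\geq\rho+1+m\;.
\end{equation}
By \eqref{e:Ybar}, \eqref{e:pairs} and \eqref{e:q}, we have $2b_2(Z)=2\rho+2r\leq2\rho+m\leq\rho+q-1$. Together with \eqref{e:CS}, this gives
$$(d-24)^2\leq d\,(\rho+q-1)\;.$$

Next, any class $D\in H^2(\Yb,\Q)$ can be represented with support away from the singular points, where $Y$ and $F$ are diffeomorphic. Thus, the products of $D$ with $c_1^2$ and with the Pontryagin class $c_1^2-2c_2$ are the same on $Y$ and on $F$. By Proposition \ref{prop:Y}(iii), we get $d\,c_2(F)\cdot D=24\,c_1(F)^2\cdot D$.

Finally, suppose that $c_1(F)$ is divisible by $2$. By Proposition \ref{prop:Y}(i), $L=H^2$ for some line bundle $H$ on $Z$. The polynomial $\chi(H^j)$ is zero for $j=-1,\ldots,-5$, by the vanishing theorem, and is $1$ for $j=0$. Hence, $c_1(H)^5=1$ and $d=32$.

We have verified all the hypotheses of Proposition \ref{prop:table}. Therefore $q=\rho+1$, and \eqref{e:q} forces $m=0$. Then $Y\to\Yb$ is a finite bimeromorphic map onto a normal variety, hence an isomorphism. We may thus take $F=Y$, and the second assertion also follows from Proposition \ref{prop:table}.
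\end{proof}

\section{The classification in dimension eight} \label{section:4}

\begin{thm} \label{thm:main}
Let $M$ be a compact connected quaternionic manifold of dimension eight, with twistor space $Z$. The following assertions are equivalent:

{\rm (i)} $Z$ is weak Fano.

{\rm (ii)} $Z$ is of class $\mathcal C$ and $K_Z\cdot C\leq0$ for any compact curve $C\subseteq Z$.

{\rm (iii)} $M$ is isomorphic, as a quaternionic manifold, to $\Hq P^2$, ${\rm Gr}_2(4,\C)$ or $G_2/{\rm SO}(4)$.
\end{thm}

The proof requires two lemmas. The first one uses Wahl's description of the extensions of a projective variety by graded deformations of its cone (see \cite{Wahl,C-D-S}).

\begin{lem} \label{lem:ext}
With the notations of Section \ref{section:3}, the bundle $L$ embeds $\Zb$ either as a linear section of $\Sigma$ (possibly $\Sigma$ itself) or as a cone.
\end{lem}
\begin{proof}
As $\Sigma$ is rational homogeneous, it is arithmetically Cohen--Macaulay and its ideal is generated by quadrics \cite{Ram}. The same then holds for $Y\subseteq\C P^N$, where $N=d/2+2\geq11$. Let $R=P/I$ be the coordinate ring of $Y$, with $P=\C[x_0,\ldots,x_N]$, and let $c=h^{1,2}(Y)\leq3$.

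Let $T$ be the quotient of $\Hom_P(I,R)_{-1}$ by the subspace spanned by the derivations $\partial/\partial x_i$. By the Euler sequence and the normal sequence of $Y$, the space $T$ embeds in $H^1(Y,TY\otimes L^{-1})=H^1(Y,\Omega^2_Y)$. Thus, $\dim T\leq c$.

We claim that $\Hom_P(I,R)_{-2}=0$. Let $b$ be a nonzero element of this space; it restricts to a nonzero functional on $I_2$. The linear forms $\ell$ for which $\ell b$ is zero in $T$ form a space of dimension at least $N+1-c$. For each of them there is a constant vector field $v$ such that $\partial_vf=b(f)\,\ell$, for all $f\in I_2$. Hence, the quadrics in the kernel of $b$ are annihilated by $N+1-c$ independent constant vector fields, and so they depend on at most three variables. This gives $\dim I_2\leq7$, which is impossible, as $Y$ has codimension $N-3\geq8$.

By an \emph{extension with $k$ parameters} we mean a homogeneous ideal $J\subseteq P[t_1,\ldots,t_k]$, where $\deg t_i=1$, which reduces to $I$ modulo $(t)$ and whose quotient ring is flat over $\C[t]$. Such an ideal is generated by quadrics. Its reduction modulo $(t)^2$ is given by $k$ elements of $\Hom_P(I,R)_{-1}$. The substitutions $x\mapsto x+\sum t_iv_i$ change these by arbitrary constant derivations. We thus obtain a linear map $\kappa_J:\C^k\to T$.

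If two extensions agree modulo $(t)^2$ then their difference modulo $(t)^3$ is given by elements of $\Hom_P(I,R)_{-2}=0$ (see \cite[Theorem 6.2]{Har}). They then contain the same quadrics, and so they are equal. Consequently, $\kappa_J$ determines $J$ up to such a substitution.

Suppose that $\kappa_J$ is not injective; say, it is zero on the first basis vector. Putting $t_1=0$ in the generators of $J$ gives an extension with $k$ parameters and the same map $\kappa_J$. Therefore $J$ defines a cone.

The ideal of $\Sigma$ is an extension with $c$ parameters. As $\Sigma$ is not a cone, the corresponding map $\kappa_\Sigma:\C^c\to T$ is injective, and hence bijective.

On the other hand, $t_1,t_2$ is a regular sequence in $\bigoplus_jH^0(\Zb,L^j)$ with quotient $R$, because sections extend along the chain used in Proposition \ref{prop:Y}. Hence, this ring is generated in degree one, and it is defined by an extension $J$ with two parameters. If $\kappa_J$ is not injective then $\Zb$ is a cone. Otherwise, $J$ is equivalent to the pull-back of the ideal of $\Sigma$ by the injective map $\kappa_\Sigma^{-1}\circ\kappa_J$, and $\Zb$ is a linear section of $\Sigma$.
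\end{proof}

\begin{lem} \label{lem:G2}
If the twistor space of $M$ is biholomorphic to $\Sigma_{G_2}$ then $M$ is isomorphic to $G_2/{\rm SO}(4)$.
\end{lem}
\begin{proof}
The automorphism group of $Z$ is $G_2^{\C}$ \cite{Dem}, and conjugation by $\sigma$ defines a real form $G$ of it. If $G$ were split, there would be a Borel subgroup normalised by $\sigma$, and its unique fixed point on $Z$ would be fixed by $\sigma$. Hence, $G$ is compact. As the compact forms are conjugate and $G_2^{\C}$ has trivial centre, $\sigma$ is unique up to an automorphism of $Z$.

An element of $G$ close to the identity takes each twistor line to a nearby curve preserved by $\sigma$, that is, to a twistor line. As $G$ is connected, it permutes the twistor lines. It also acts transitively on $Z$, and the stabiliser $U$ of a point $z$ is connected, of rank $2$ and dimension $4$.

The stabiliser $K$ of the twistor line through $z$ satisfies $K/U=S^2$. Thus, $K$ is connected, of rank $2$ and dimension $6$, and its roots are those of $U$ together with one pair orthogonal to them. There is only one such pair in $G_2$. Therefore $K$, and with it the twistor line through $z$, is determined by $\sigma$.

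All of this also applies to $G_2/{\rm SO}(4)$. We obtain a biholomorphism between the two twistor spaces which covers a diffeomorphism $M\to G_2/{\rm SO}(4)$. A diffeomorphism with a holomorphic lift to the twistor spaces is quaternionic \cite[Theorem 3.5]{IMOP}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Assertions (i) and (ii) are equivalent by Proposition \ref{prop:L}, and (iii) implies (i) by Example \ref{exm:wF}. Assume (i).

Suppose that $\Zb$ is a cone. Differentiation in the direction of a vertex gives a nonzero section of $T\Zb\otimes L^{-1}$ over the smooth locus of $\Zb$. As $E$ has codimension at least two, this extends to a section of $TZ\otimes L^{-1}$, contradicting Proposition \ref{prop:lines}(ii). Hence, by Lemma \ref{lem:ext}, $\Zb$ is $\C P^5$, or $\Sigma_{G_2}$, or a hyperplane section of $\C P^3\times\C P^3$.

In the last case, $\Zb$ is defined by a bilinear form on $\C^4\times\C^4$. Its singular locus is disjoint from the smooth linear section $Y$, so it has dimension at most one. Therefore the form has rank at least three.

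Suppose that the rank is three. The first projection $\Zb\to\C P^3$ has one fibre $\C P^3$, and is a $\C P^2$-bundle over the complement of the corresponding point. Thus, $\Zb$ has a decomposition into affine cells, four of which have complex dimension three. Their closures form a basis of $H_6(\Zb,\Q)$ and are the images of their strict transforms. Hence, $b_6(Z)\geq4$. But $b_2(Z)=b_2(Y)=2$, so that $b_6(M)=b_2(M)=1$ and, by Proposition \ref{prop:ineq}, $b_4(M)=2$. Then \eqref{e:LH} gives $b_6(Z)=3$, a contradiction.

We have shown that $\Zb$ is smooth in all cases. By Proposition \ref{prop:small}, $Z=\Zb$, and this is a Fano manifold. Now, by \cite[Theorems 2.1 and 2.2]{Pan}, a quaternionic manifold of dimension $4n\geq8$ with Fano twistor space is $\Hq P^n$ if $L$ has a square root, and is ${\rm Gr}_2(n+2,\C)$ if $b_2(M)\neq0$. This settles the cases of $\C P^5$ and of the divisor in $\C P^3\times\C P^3$. The remaining case is Lemma \ref{lem:G2}.
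\end{proof}

The theorem has the following consequence, in which no algebraicity is assumed.

\begin{cor}
Let $M$ be a compact connected quaternionic manifold of dimension eight. Suppose that its twistor space admits a Hermitian metric whose Chern--Ricci form is semipositive everywhere and positive at some point. Then $M$ is $\Hq P^2$, ${\rm Gr}_2(4,\C)$ or $G_2/{\rm SO}(4)$.
\end{cor}
\begin{proof}
The anticanonical bundle has nonnegative degree on curves, and it is big by the theorem of Siu and Demailly (see \cite{Dly}).
\end{proof}

\begin{rem} \label{rem:open}
Our arguments do not decide whether an eight-dimensional compact quaternionic manifold, other than a Wolf space, can have a Moishezon twistor space. By Theorem \ref{thm:main}, such a twistor space would contain a curve on which the canonical bundle is positive, as do those of \cite{LeB} over $k\C P^2$, $k\geq3$. By Section \ref{section:2}, the manifold would be simply-connected, with $b_3=0$, $b_4^-=\Ah$ and $b_4=1+b_2+27\Ah$. Also, the reduction to Fano threefolds in Section \ref{section:3} is available only for $n=2$.
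\end{rem}

\appendix

\section{A consequence of the classification of Fano threefolds}

We use the tables of Iskovskikh and of Mori and Mukai (\cite{MM}; see \cite[Chapter 12]{IP}). The label $\rho$-$k$ denotes the $k$-th family with second Betti number $\rho$.

\begin{prop} \label{prop:table}
Let $F$ be a smooth Fano threefold, and let $d=c_1(F)^3$, $\rho=b_2(F)$, $q=h^{1,2}(F)$. Suppose that:

{\rm (1)} $q\geq\rho+1$;

{\rm (2)} $(d-24)^2\leq d\,(\rho+q-1)$;

{\rm (3)} $d\,c_2(F)\cdot D=24\,c_1(F)^2\cdot D$, for any divisor $D$;

{\rm (4)} if $c_1(F)$ is divisible by $2$ then $d=32$.

Then $q=\rho+1$, and the anticanonical model of $F$ is a transversal linear section, of codimension $q$, of one of the three varieties of Proposition \ref{prop:key}.
\end{prop}
\begin{proof}
Let $\rho=1$. If $F$ has index one, the pairs $(d,q)$ allowed by (1) are
\begin{gather*}
(2,52),\ (4,30),\ (6,20),\ (8,14),\ (10,10),\\
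(12,7),\ (14,5),\ (16,3),\ (18,2)\;.
\end{gather*}
Only the last one satisfies (2). Then $F$ has genus $10$, and it is a linear section of codimension two of $\Sigma_{G_2}$, by Mukai's theorem (\cite{Muk}; see, also, \cite{BKM}).

If the index is greater than one then it is two, by (1). By (4), $F$ is an intersection of two quadrics in $\C P^5$, and $q=2$.

For $\rho\geq2$, the families satisfying (1) are the following:
$$\begin{array}{c|cccccccc}
 &\text{2-1}&\text{2-2}&\text{2-3}&\text{2-4}&\text{2-5}&\text{2-6}&\text{2-7}&\text{3-1}\\ \hline
d&4&6&8&10&12&12&14&12\\
q&22&20&11&10&6&9&5&8
\end{array}$$
$$\begin{array}{c|cccccc}
 &\text{2-8}&\text{2-9}&\text{2-10}&\text{2-11}&\text{2-12}&\text{2-15}\\ \hline
d&14&16&16&18&20&22\\
q&9&5&3&5&3&4
\end{array}$$
None of the families in the first table satisfies (2).

A threefold of the family 2-8 is a double cover of the blow-up of $\C P^3$ at a point, branched along an anticanonical divisor. The preimage $D$ of the exceptional plane has $c_1(F)^2\cdot D=2$. As $14$ does not divide $48$, condition (3) fails.

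Each of the other five is the blow-up of a Fano threefold along a smooth curve, of genus $g$ and anticanonical degree $a$, say. The exceptional divisor $D$ has $c_2(F)\cdot D=a$ and $c_1(F)^2\cdot D=a+2-2g$. We obtain:
$$\begin{array}{c|l|c|c|c|c}
 &\text{threefold blown up}&g&a&da&24(a+2-2g)\\ \hline
\text{2-9}&\C P^3&5&28&448&480\\
\text{2-10}&\text{intersection of two quadrics}&1&8&128&192\\
\text{2-11}&\text{cubic}&0&2&36&96\\
\text{2-12}&\C P^3&3&24&480&480\\
\text{2-15}&\C P^3&4&24&528&432
\end{array}$$
Thus, (3) leaves only the family 2-12. Its members are the smooth complete intersections of three divisors of bidegree $(1,1)$ in $\C P^3\times\C P^3$, and they have $q=3$.
\end{proof}

\end{document}
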